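\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{eg}[lma]{Example}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ca}{$C^*$-algebra}

\title[Ranks of crossed products and Rokhlin dimension]{Stable rank one and real rank zero for crossed products by actions with finite Rokhlin dimension}
\author{Claude}
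\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella proved that stable rank one and real rank zero pass to fixed point algebras and crossed products by compact group actions with the Rokhlin property, and asked whether finite Rokhlin dimension with commuting towers suffices. We show that for any compact group action with finite Rokhlin dimension, stable rank one is preserved exactly when the index maps of the crossed product vanish. For finite groups and commuting towers, real rank zero is preserved exactly when the exponential maps vanish. Both conditions hold when the algebra is simple, and no comparison or divisibility assumption is needed. For Lie groups and commuting towers, real rank zero can rise only to one. Examples of Rokhlin dimension one show that both obstructions occur, and that circle actions can destroy real rank zero even for simple algebras.
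\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Osaka and Phillips \cite{OP} showed that many properties of \ca s pass to crossed products by finite group actions with the Rokhlin property. The main theorem of Gardella's paper \cite{Gar} establishes fifteen such permanence results for compact groups, and Barlak and Szab\'o \cite{BS} derived them from the existence of a sequentially split inclusion.

The Rokhlin property is the lowest case of finite Rokhlin dimension, a much more common condition introduced in \cite{HWZ} and extended to compact groups in \cite{GarRd}. Gardella, Hirshberg and Santiago \cite{GHS} carried several parts of the main theorem of \cite{Gar} over to finite Rokhlin dimension with commuting towers. Parts (8) and (9), on real rank zero and stable rank one, are not among them, and Section~4 of \cite{Gar} asks whether they extend. Theorem~4.17 in \cite{GHS} shows that \emph{finiteness} of either rank is preserved. It does so by approximating the crossed product with bundles whose base dimension grows with the number of towers.

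Sharper conclusions are known for simple algebras with good comparison properties. Archey \cite{Arc} treated finite group actions with the tracial Rokhlin property when the order on projections is determined by traces. Archey, Buck, Mohammadkarimi, Phillips and Seth \cite{ABMPS} obtained stable rank one for Lie group actions with commuting towers on simple, stably finite, pure algebras.

In this paper we answer the question of \cite{Gar}. We say that the \emph{index maps} of a \ca\ $B$ \emph{vanish} if the boundary map $K_1(B/J)\to K_0(J)$ is zero for every ideal $J$. We say that its \emph{exponential maps vanish} if $K_0(B/J)\to K_1(J)$ is always zero. The first condition is necessary for stable rank one, and the second for real rank zero (\cite{BP}, \cite{LR}).

\begin{thm*}
Let $A$ be a separable \ca, let $G$ be a second-countable compact group, and let $\alpha\colon G\to\Aut(A)$ have finite Rokhlin dimension. Let $B$ be either $A^\alpha$ or $A\rtimes_\alpha G$.
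\begin{enumerate}
\item Suppose that $A$ has stable rank one. Then $B$ has stable rank one if and only if its index maps vanish (Theorem~\ref{thm:sr}).
\item Suppose that $A$ has real rank zero and $G$ is finite, and that either the towers commute or $B$ has stable rank one. Then $B$ has real rank zero if and only if its exponential maps vanish (Theorem~\ref{thm:rr0}).
\item Suppose that $A$ has real rank zero, $G$ is a Lie group, and the towers commute. Then $B$ has real rank at most one (Theorem~\ref{thm:rr1}).
\end{enumerate}
These statements are sharp already for two commuting towers:
\begin{enumerate}
\setcounter{enumi}{3}
\item For $G=\Z_2$, it can happen that $A$ has real rank zero and stable rank one while $B$ has neither (Example~\ref{eg:Z2}).
\item For $G=\T$, it can happen that $A$ is simple and unital, with real rank zero and stable rank one, while $A^\alpha$ is infinite dimensional and has no projections other than $0$ and $1$ (Example~\ref{eg:T}).
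\end{enumerate}
\end{thm*}

If $A$ has no nontrivial invariant ideals, then $B$ is simple and there are no boundary maps to consider.

\begin{cor*}
Let $A$ be separable and simple, and let $\alpha$ have finite Rokhlin dimension. Then stable rank one passes from $A$ to $A^\alpha$ and $A\rtimes_\alpha G$. If $G$ is finite, then so does real rank zero, provided that the towers commute or $A$ has stable rank one.
\end{cor*}

The $K$-theoretic conditions are also automatic under the Rokhlin property, because then $K_*(I^\alpha)\to K_*(I)$ is injective for every invariant ideal $I$; see \cite{BS}. Thus, for separable algebras, (1) contains part (9) of the theorem in \cite{Gar}, and (2) contains part (8) for finite groups. By (5), finiteness of $G$ cannot be dropped from (2). We have not been able to decide whether (2) holds when the towers do not commute and $B$ does not have stable rank one.

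The three positive results follow the same plan. We pass to a quotient in which a given approximation problem has no solution, but has one modulo every nonzero ideal. We then choose an ideal generated by an element $s$ that has many orthogonal copies. The towers are used to bound the defect of a lifted solution by a \emph{fixed} number of copies of $s$, and a defect of that size can be absorbed. The use of uniformly bounded stable rank to obtain cancellation goes back to Warfield \cite{War} and Rieffel \cite{Rie}, and was applied to finite group actions in \cite{JOPT}. Section~3 develops a version of it that needs no projections.

Throughout, $E^+$ is obtained from a \ca\ $E$ by adjoining a new unit, $\her(x)$ is the hereditary subalgebra generated by $x\geq0$, and $[x]$ is the Cuntz class of $x$. A tuple in a unital \ca\ is \emph{unimodular} if it generates the algebra as a left ideal. For $(b_1,\ldots,b_n)$, this says that $\sum b_i^*b_i$ is invertible.

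\section{Averaging over Rokhlin towers}

\subsection{Sequence algebras and Rokhlin dimension}

Let $\alpha$ be an action of a second-countable compact group $G$ on a separable \ca\ $A$. Set $A_\I=\ell^\I(\N,A)/c_0(\N,A)$, and let $A_{\I,\alpha}$ be the image of the sequences on which $G$ acts continuously. Let $F_\alpha(A)$ be the quotient of $A_{\I,\alpha}\cap A'$ by the annihilator of $A$.

\begin{df}(\cite{GarRd}, \cite{GHS}.)
The action $\alpha$ has \emph{Rokhlin dimension at most $d$} if there are equivariant completely positive contractive order zero maps $\varphi_0,\ldots,\varphi_d\colon C(G)\to F_\alpha(A)$ with $\sum_j\varphi_j(1)=1$. We say that \emph{the towers commute} if their ranges commute.
\end{df}

Until the end of Section~4, we fix such an action and such maps, and we set $B=A^\alpha$. The towers pass to matrix algebras over $A$ and to quotients by invariant ideals.

Write $t$ for the identity function on $(0,1]$. By the structure theorem for order zero maps \cite{WZ}, there are equivariant homomorphisms
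\[\theta_j\colon C_0((0,1])\otimes C(G,A)\to A_{\I,\alpha},\qquad \theta_j(t\otimes f\otimes a)=\varphi_j(f)a.\]
Averaging shows that the fixed point algebra of $A_{\I,\alpha}$ is $B_\I$. For $a\in A$, the function $\widehat a(g)=\alpha_g(a)$ is invariant in $C(G,A)$. We obtain homomorphisms
\[\pi_j\colon C_0((0,1])\otimes A\to B_\I,\qquad \pi_j(\chi\otimes a)=\theta_j(\chi\otimes\widehat a).\]
They are $B^+$-bimodule maps, and
\begin{equation}\label{eq:sum}
\sum_{j=0}^d\pi_j(t\otimes b)=b\quad\mbox{for all } b\in B.
\end{equation}
For $d=0$, this is the averaging process of \cite{Gar}.

Let $X=G*\cdots*G$ be the join of $d+1$ copies of $G$, with its free diagonal action. Commuting towers amount to a unital equivariant homomorphism $C(X)\to F_\alpha(A)$; see \cite{GHS}. In that case there is an equivariant homomorphism $\Phi\colon C(X,A)\to A_{\I,\alpha}$ that is the identity on constant functions.

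\subsection{Ideals and small elements}

The following is known from \cite{GHS}.

\begin{prop}\label{prop:ideals}
The map $J\mapsto I=\overline{AJA}$ is a lattice isomorphism from the ideals of $B$ onto the invariant ideals of $A$, and $B/J=(A/I)^\alpha$. Moreover, $B$ is Morita equivalent to $A\rtimes_\alpha G$.
\end{prop}
\begin{proof}
We have $\pi_j(t\otimes I)\subseteq J_\I$, so $I\cap B=J$ by \eqref{eq:sum}. An invariant ideal has an invariant approximate unit, and taking fixed points is exact. This proves the first assertion. Apply it to $(A\otimes\K(L^2(G)))^{\alpha\otimes\Ad(\lambda)}=A\rtimes_\alpha G$ to see that the corner $B$ of the crossed product is full.
\end{proof}

Parts (1) and (2) of the main theorem therefore need only be proved for $A^\alpha$. Vanishing of the index maps means that $K_0(J)\to K_0(B)$ is always injective, or equivalently that $K_1(B)\to K_1(B/J)$ is always surjective. It thus passes to ideals, quotients and Morita equivalent algebras. The same is true for the exponential maps.

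\begin{lma}\label{lma:small}
Let $H$ be a nonzero hereditary subalgebra of $B$, and let $n\in\N$. There is a nonzero positive contraction $s\in H$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $\her(s)$ is commutative;
\item[(b)] there are positive contractions $e,e'\in H$ and elements $c_1,\ldots,c_n\in H$ with $es=s$, $e'e=e$ and $c_i^*c_j=\delta_{ij}e'$.
\end{enumerate}
\end{lma}
\begin{proof}
If $H$ has an irreducible representation of dimension at least $n$, then Glimm's lemma gives a nonzero homomorphism $C_0((0,1])\otimes M_n\to H$, and (b) follows by functional calculus. Otherwise $H$ is of type~I, and contains a nonzero abelian element.
\end{proof}

\begin{lma}\label{lma:abelian}
Let $J$ be the ideal of $B$ generated by a positive element $s$ with $\her(s)$ commutative. If the index maps of $B$ vanish, then $J$ has stable rank one. If the exponential maps vanish, then $J$ has real rank zero.
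\end{lma}
\begin{proof}
Write $\her(s)^+=C(Y)$. Since $J$ is Morita equivalent to $\her(s)$, it suffices to show that $\dim(Y)\leq1$, respectively $\dim(Y)=0$. Let $F\subseteq Y$ be closed and contain the point at infinity.

In the first case, $K^1(Y)\to K^1(F)$ is onto. Taking determinants, every map $F\to\T$ extends to $Y$ up to homotopy, and hence extends. This gives $\dim(Y)\leq 1$. In the second case, $K^0(Y)\to K^0(F)$ is onto. Taking ranks, every map $F\to\Z$ extends, so $Y$ is totally disconnected.
\end{proof}

\section{Stable rank one}

In this section $A$ has stable rank one, and the towers need not commute.

\begin{lma}\label{lma:onesided}
If $E$ has stable rank one and $z\in E$, then there are $v\in1+E$ arbitrarily close to $1$ such that $1+zv$ is invertible.
\end{lma}
\begin{proof}
Choose a small $x\in E$ with $1+z+x$ invertible, and set $v=(1+x)^{-1}$.
\end{proof}

\begin{lma}\label{lma:gp}
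Let $e\in B$ be a positive contraction, and let $a_0,\ldots,a_d\in B$. There are arbitrarily small $y_0,\ldots,y_d\in B$ such that
\[\big(e(a_0+y_0),\ldots,e(a_d+y_d),1-e\big)\]
is unimodular in $B^+$.
\end{lma}
\begin{proof}
Apply Lemma~\ref{lma:onesided} in $A$ to $z=e(a_j-1)$, and set $x_j=(a_j-1)(v-1)$. Then $x_j\in A$ is small and $e(a_j+x_j)+1-e$ is invertible. Hence there is $w_j\in A$ with $w_j\big(e(a_j+x_j)+1-e\big)=e$.

Choose positive contractions $\chi,\chi'\in C_0((0,1])$ with $\chi\chi'=\chi$ and $\|\chi-t\|<1/(d+1)$. Set $y_j=\pi_j(\chi'\otimes x_j)\in B_\I$. The bimodule property gives
\[\pi_j(\chi\otimes w_j)\big(e(a_j+y_j)+1-e\big)=\pi_j(\chi\otimes e).\]
The left ideal of $(B_\I)^+$ generated by the tuple therefore contains $1-e+\sum_j\pi_j(\chi\otimes e)$, which is invertible by \eqref{eq:sum}. Now replace each $y_j$ by a sufficiently late term of a representing sequence.
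\end{proof}

\begin{prop}\label{prop:lift}
Let $R$ be a closed right ideal of $B$, and let $b\in1+B$ satisfy $bB^++R=B^+$. Let $J$ be the ideal generated by a positive element $s\in H=R\cap R^*$. Assume that $J$ has stable rank one, or that $s$ satisfies (b) of Lemma~\ref{lma:small} with $n=d+2$. If $b$ is invertible modulo $J$ with index zero, then $b+R$ contains an invertible element.
\end{prop}
\begin{proof}
Set $S=\overline{sB}$. For $k\geq0$, let $R_k$ be the closed right ideal of $M_{k+1}(B^+)$ consisting of the matrices whose first row has entries in $R$ and whose other rows have entries in $S$. Set $\mathcal C_k=(b\oplus1_k)+R_k$. We must find an invertible element in $\mathcal C_0$.

\emph{Claim 1: some $\mathcal C_l$ contains an invertible element.} Since the index vanishes, some $b\oplus1_k$ is congruent modulo $J$ to an invertible matrix. After a small perturbation, this matrix has the form
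\[\begin{pmatrix}b&0\\0&1_k\end{pmatrix}+\begin{pmatrix}X_1\\X_2\end{pmatrix}\begin{pmatrix}Y_1&Y_2\end{pmatrix},\]
where the $X_i$ have $l$ columns and entries in $B$, and the $Y_i$ have $l$ rows and entries in $S$. Taking Schur complements, first of $1_l$ and then of $1_k$, shows that
\[\begin{pmatrix}b&0&-X_1\\0&1_k&-X_2\\Y_1&Y_2&1_l\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}b&-X_1\\Y_1&1_l+Y_2X_2\end{pmatrix}\]
are invertible. Write $1=bb'+r$ with $r\in R$. In the last matrix, add the first column times $b'X_1$ to the second. The upper right entry becomes $-rX_1$, so the result lies in $\mathcal C_l$.

\emph{Claim 2: if $k\geq1$ and $u\in\mathcal C_k$ is invertible, then $\mathcal C_{k-1}$ contains an invertible element.} The last column of $u$ has the form
\[\xi=(\xi_0,\ldots,\xi_{k-1},1+z),\qquad \xi_0\in R,\quad \xi_1,\ldots,\xi_{k-1},z\in S.\]
If $J$ has stable rank one, Lemma~\ref{lma:onesided} lets us perturb $z$ inside $S$ so that $1+z$ is invertible. The Schur complement of $1+z$ in $u$ is then invertible and lies in $\mathcal C_{k-1}$.

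Now assume (b), with the elements indexed as $c_0,\ldots,c_{d+1}$. Let $\Omega$ be the set of all unimodular columns of the displayed form. It is open in an affine Banach space, and we show that it is connected. Let $\xi\in\Omega$. Since $ez=z$, we have $(1-e)(1+z)=1-e$. Apply Lemma~\ref{lma:gp} to $a_j=c_j^*\xi_0$, and add the small element $\sum_{j\leq d}c_jy_j$ to $\xi_0$. We may thus assume that
\[(ec_0^*\xi_0,\ldots,ec_d^*\xi_0,1-e)\]
is unimodular. Consider the piecewise linear path from $\xi$ through the columns
\[\Big(\sum_{j\leq d}c_jc_j^*\xi_0+c_{d+1},0,\ldots,0,1+z\Big),\quad (c_{d+1},0,\ldots,0,1),\quad (0,\ldots,0,1).\]
On the first segment, the elements $ec_j^*\xi_0$ with $j\leq d$ do not change. On the second, $ec_{d+1}^*\xi_0=e$. On the third, the last entry is $1$. So the path stays in $\Omega$, which is therefore connected.

The invertible elements of $1+R_k$ form a group, which acts by left multiplication on $\Omega$ and on $\mathcal C_k$. Its orbits in $\Omega$ are open: if $\ell\xi=1$ and $\xi'$ is close to $\xi$, then $1+(\xi'-\xi)\ell$ is in the group and maps $\xi$ to $\xi'$. Hence the action on $\Omega$ is transitive, and we may assume that the last column of $u$ is $(0,\ldots,0,1)$. Deleting the last row and column gives an invertible element of $\mathcal C_{k-1}$.
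\end{proof}

\begin{thm}\label{thm:sr}
Let $A$ have stable rank one, and let $\alpha$ have finite Rokhlin dimension. Then $B$ has stable rank one if and only if its index maps vanish.
\end{thm}
\begin{proof}
Only sufficiency needs proof. Let $b\in1+B$ and $0<\ep<1$. Set $h=(\ep^2-bb^*)_+\in B$ and $R=\overline{hB}$, so that $bB^++R=B^+$. It is enough to find $r\in R$ with $b+r$ invertible. Indeed, choose a positive contraction $u\in C^*(h)$ with $\|(1-u)r\|<\ep$. Since $\|ub\|\leq\ep$, the invertible element $(1-u+\eta)(b+r)$ is within $2\ep$ of $b$ for small $\eta>0$.

Suppose that there is no such $r$. An element that is invertible modulo the closed union of a chain of ideals is invertible modulo one of them. By Zorn's lemma, there is an ideal of $B$ that is maximal among those modulo which $b+R$ has no invertible element. By Proposition~\ref{prop:ideals}, all our hypotheses pass to the quotient, so we may assume that this ideal is zero.

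If $R=0$, then $b$ is right invertible in the finite algebra $A^+$, and hence invertible. So $R\neq0$. Apply Lemma~\ref{lma:small} to $R\cap R^*$ with $n=d+2$, and let $J$ be the ideal generated by $s$. In case (a), $J$ has stable rank one by Lemma~\ref{lma:abelian}. By maximality, some $b_1\in b+R$ is invertible modulo $J$. Its index is zero, and $b_1B^++R=B^+$. Proposition~\ref{prop:lift} now gives an invertible element of $b_1+R=b+R$, a contradiction.
\end{proof}

\section{Real rank}

\subsection{General position}

Commutativity of the towers is used only in the next result. The point is that $L$ does not depend on $s$.

\begin{prop}\label{prop:gp}
Suppose that $G$ is a Lie group and that the towers commute. There is $L\in\N$, depending only on $G$ and $d$, with the following property. Let $s\in B_+$, let $H\subseteq\overline{AsA}$ be an invariant hereditary subalgebra of $A$, and let $b_1,b_2\in B^+$. Assume that $(b_1+\delta,b_2)$ is unimodular for a dense set of $\delta\in H_\sa$. Then there are arbitrarily small $\delta\in H_\sa\cap B$ for which
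\[(b_1+\delta,b_2,sa_1,\ldots,sa_L)\]
is unimodular for some $a_1,\ldots,a_L\in B$.
\end{prop}
\begin{proof}
Let $\OO_m$ be the set of $\delta\in H_\sa$ such that $(b_1+\delta,b_2,sa_1,\ldots,sa_m)$ is unimodular for some $a_i\in A$. These sets are open, invariant and increasing, and $\OO_0$ is dense. Clearly
\begin{equation}\label{eq:step}
\OO_m+\mathbb{R}\,a^*sa\subseteq\OO_{m+1}\quad\mbox{whenever } a\in A \mbox{ and } a^*sa\in H.
\end{equation}
We prove two statements about finite complexes $Z$ of dimension at most $m$.
\begin{enumerate}
\item[($D_m$)] Maps $Z\to\OO_m$ are dense in $C(Z,H_\sa)$.
\item[($E_m$)] If $\phi\colon Z\to\OO_m$ and $v\in\OO_0$ satisfy $\|\phi-v\|<\eta$, then $\phi$ is homotopic to the constant $v$ inside $\OO_{m+1}$, at distance less than $3\eta$ from $v$.
\end{enumerate}
Statement ($D_0$) is the hypothesis.

Assume ($D_m$), and let $\phi$ and $v$ be as in ($E_m$). Write $v-\phi=\psi_+-\psi_-$ as the difference of its positive and negative parts. The ideal $\overline{AsA}$ has an approximate unit of contractions of the form $\sum_ix_i^*sx_i$. So $v-\phi$ is approximated arbitrarily well by a finite sum
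\[\sum_i\psi_+^{1/2}x_i^*sx_i\psi_+^{1/2}-\sum_i\psi_-^{1/2}x_i^*sx_i\psi_-^{1/2},\]
all of whose partial sums have norm less than $\eta$. Add the terms to $\phi$ one at a time, along straight lines. By \eqref{eq:step}, a line starting in $\OO_m$ stays in $\OO_{m+1}$. After each term, use ($D_m$) to return to $\OO_m$ along a line so short that it stays in $\OO_{m+1}$. If the errors are small enough, we end in a ball around $v$ contained in $\OO_0$, and we contract to $v$. This proves ($E_m$).

Next assume ($E_0$),\,\ldots,\,($E_m$), and take a map to $H_\sa$ from a complex of dimension $m+1$. Subdivide so that its oscillation on each simplex is less than $\eta$, and move the values at the vertices into $\OO_0$ by less than $\eta$. For $k=1,\ldots,m+1$, extend over each $k$-simplex with values in $\OO_k$, applying ($E_{k-1}$) to its boundary and the value at one of its vertices. The new map differs from the old one by at most $\eta$ times a constant depending on $m$. This proves ($D_{m+1}$).

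We now construct a small equivariant map on $X$. Let $X_j$ be the join of $j+1$ copies of $G$, which is a finite complex. Choose a small $v\in\OO_0$, and start with $g\mapsto\alpha_g(v)$ on $X_0$. Given an equivariant map $\phi\colon X_j\to\OO_m$, increase $m$ so that $m\geq\dim(X_j)$, and let $(\phi_\tau)$ be the homotopy from $\phi$ to $v$ given by ($E_m$). Then
\[(1-\tau)x+\tau g\mapsto\alpha_g(\phi_\tau(g^{-1}x))\]
is an equivariant map $X_{j+1}=X_j*G\to\OO_{m+1}$. After $d$ steps we have an equivariant map $\phi\colon X\to\OO_m$ of arbitrarily small norm, where $m$ depends only on $G$ and $d$.

The bundle $X\to X/G$ is locally trivial. Elements $a_1,\ldots,a_m$ witnessing $\phi(x)\in\OO_m$ also work on a small slice through $x$, and extend equivariantly to its saturation. Refine the resulting cover of $X/G$ to a union of $\dim(X)+1$ finite families of pairwise disjoint open sets. Multiply by a subordinate partition of unity and add within each family. This gives $L=m(\dim(X)+1)$ equivariant maps $a_i\colon X\to A$ such that $(b_1+\phi,b_2,sa_1,\ldots,sa_L)$ is unimodular in $C(X,A)^+$.

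Finally, apply $\Phi$. We have $\Phi(a_i)\in B_\I$. Since $H$ has an invariant approximate unit, we also have $\Phi(\phi)\in(H\cap B)_\I$. Late terms of representing sequences are as required.
\end{proof}

The patching argument in the next lemma follows Thiel; see Proposition~3.11 in \cite{Thi}.

\begin{lma}\label{lma:patch}
Let $I$ be a separable ideal in a unital \ca\ $E$ of real rank zero, and let $(b_1,b_2)$ be a self-adjoint pair that is unimodular modulo $I$. Then $(b_1+\delta,b_2)$ is unimodular for some arbitrarily small $\delta\in I_\sa$.
\end{lma}
\begin{proof}
Choose $x\in E_\sa$ with $b_1+x$ invertible, so small that $(b_1+\tau x,b_2)$ is unimodular modulo $I$ for all $\tau\in[0,1]$. Let $(u_k)$ be an approximate unit of $I$ that is quasicentral for $E_0=C^*(1,I,b_1,b_2,x)$, and let $u$ be its class in $E_\I$. An irreducible representation of $C^*(E_0,u)$ sends $u$ to a scalar $\tau\in[0,1]$, and annihilates $I$ unless $\tau=1$. Hence $(b_1+ux,b_2)$ is unimodular. Take $\delta=u_k^{1/2}xu_k^{1/2}$ with $k$ large.
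\end{proof}

\begin{thm}\label{thm:rr1}
Let $A$ have real rank zero, let $G$ be a Lie group, and let the towers commute. Then $A^\alpha$ and $A\rtimes_\alpha G$ have real rank at most one.
\end{thm}
\begin{proof}
The crossed product is a fixed point algebra of $A\otimes\K(L^2(G))$, so it suffices to treat $B$. Let $(b_1,b_2)$ be a self-adjoint pair in $B^+$, which we must approximate by unimodular self-adjoint pairs. We may assume that $b_1\notin B$, so that $h=(\ep^2-b_1^2-b_2^2)_+$ lies in $B$ for small $\ep>0$. Set $R=\overline{hB}$, and let $\mathcal U$ be the set of pairs
\[(b_i+r_i+r_i^*+\delta_i)_{i=1,2},\qquad r_i\in R,\quad \delta_i\in B_\sa,\quad\|\delta_i\|<\ep.\]
It is enough to find a unimodular pair in $\mathcal U$. Indeed, multiply its entries on both sides by $1-u+\eta$, with $u$ far along an approximate unit of $C^*(h)$ and $\eta>0$ small. The result is unimodular, and is within $4\ep$ of $(b_1,b_2)$ because $\|ub_i\|\leq\ep$.

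Suppose that $\mathcal U$ has no unimodular pair. As in the proof of Theorem~\ref{thm:sr}, we may assume that it has one modulo every nonzero ideal of $B$. Note that $h\neq0$. Apply Lemma~\ref{lma:small} to $H=\her(h)$, with $n=L$ from Proposition~\ref{prop:gp}.

The invariant ideal generated by a projection of $A$ is compact in the lattice of invariant ideals, and every invariant ideal is a supremum of these. By Proposition~\ref{prop:ideals}, $\mathrm{Prim}(B)$ has a basis of compact open sets.

In case (a), it follows that the ideal $J$ generated by $s$ is AF, so its multiplier algebra $M(J)$ has real rank zero \cite{Lin}. Take a pair in $\mathcal U$ that is unimodular modulo $J$, and apply Lemma~\ref{lma:patch} to its image in $M(J)$. We obtain a pair in $\mathcal U$ that is unimodular in both $M(J)$ and $B^+/J$, and hence in $B^+$. This is a contradiction.

In case (b), the ideal generated by $s$ contains a nonzero ideal $J$ with compact spectrum. Let $s_0$ be strictly positive in $J\cap\her(s)$. For small $\eta>0$, the element $(s_0-\eta)_+$ still generates $J$. Set $r=\sum_ic_if(s_0)c_i^*$ and $r'=\sum_ic_if'(s_0)c_i^*$, where $f,f'$ take values in $[0,1]$ and vanish near $0$, with $f=1$ on $[\eta,\I)$ and $f'f=f$. Now replace $s$ by $(s_0-\eta)_+$ and $c_i$ by $c_i(s_0-\eta)_+^{1/2}$. Then $r,r'\in J\cap H$, and
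\[c_i^*c_j=\delta_{ij}s,\qquad rc_i=c_i,\qquad r'r=r.\]
Take $(x_1,x_2)\in\mathcal U$ that is unimodular modulo $J$. Replacing it by
\[\big((1-r')x_1(1-r')+r',\ (1-r')x_2(1-r')\big),\]
we may assume that $rx_1=r$ and $rx_2=0$.

By Lemma~\ref{lma:patch} in $A^+$, Proposition~\ref{prop:gp} applies to this pair and the hereditary subalgebra $\overline{AsA}$. We get a unimodular tuple $(x_1+\delta,x_2,sa_1,\ldots,sa_L)$ with $\delta$ small. The element $g=1+r\delta=r(x_1+\delta)+1-r$ is invertible, and $a_i-a_ig^{-1}(1-r)$ is a left multiple of $x_1+\delta$. We may therefore replace $a_i$ by $a_ig^{-1}(1-r)$, so that $a_ic_j=0$ for all $i,j$.

Set $y=\sum_ic_ia_i\in R$ and $x_2'=x_2+\gamma(y+y^*)$. For small $\gamma>0$, the tuple $(x_1+\delta,x_2',sa_1,\ldots,sa_L)$ is still unimodular. But $c_i^*x_2'=\gamma sa_i$, so the pair $(x_1+\delta,x_2')\in\mathcal U$ is unimodular, again a contradiction.
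\end{proof}

\subsection{Finite groups and real rank zero}

In this subsection $G$ is finite, $A$ has real rank zero, and either the towers commute or $B$ has stable rank one. These assumptions pass to quotients and matrix algebras.

\begin{lma}\label{lma:orbit}
Let $x\in B_+$. The hereditary subalgebra of $B_\I$ generated by $w=\pi_j(t\otimes x)$ has an approximate unit of projections. If $x\neq0$, then $\overline{xBx}$ contains a nonzero projection.
\end{lma}
\begin{proof}
The translates of $w_1=\theta_j(t\otimes\chi_{\{1\}}\otimes x)$ are pairwise orthogonal and add up to $w$. So $y\mapsto\sum_g\alpha_g(y)$ is a homomorphism from $\overline{w_1A_\I w_1}$ to $\overline{wB_\I w}$ sending $w_1$ to $w$. Its domain has real rank zero, which gives the first claim. If $x\neq0$, then $w\neq0$ for some $j$ by \eqref{eq:sum}. Since $w\in(\overline{xBx})_\I$, the second claim follows by lifting a projection.
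\end{proof}

For the next three results, fix a nonzero projection $s\in B$ and set $C=sBs$.

\begin{lma}\label{lma:kernel}
There is $L\in\N$, depending only on $G$ and $d$, such that for every $m$, the following holds for a dense set of $k\in M_m(C)_\sa$: there is $\eta>0$ with
\[\big[(3\eta-|k|)_+\big]\leq L[s].\]
\end{lma}
\begin{proof}
It is enough to arrange that $k^2+x^*x\geq2\kappa>0$ for some $x\in M_{L,m}(C)$. Indeed, if $9\eta^2\leq\kappa$ and $f=(3\eta-|k|)_+$, then $\kappa f^2\leq fx^*xf$.

If the towers commute, apply Proposition~\ref{prop:gp} in $M_m(A)$ with $H=M_m(sAs)$, $b_1=k+1-s\otimes1_m$ and $b_2=0$, and compress by $s\otimes 1_m$.

If $B$ has stable rank one, then so does $C$, and we use the classical reduction to tridiagonal form. Perturb $k$ so that $k_{21}$ is invertible. Then $(k_{21},\ldots,k_{m1})$ is the first column of an invertible matrix. By the Gram--Schmidt process, some unitary $u\in M_{m-1}(C)$ carries it to $(k_{21}',0,\ldots,0)$ with $k_{21}'$ invertible. Conjugate by $1\oplus u$, and repeat in the lower right block. Up to a small perturbation and a unitary conjugation, $k$ is thus tridiagonal with invertible entries next to the diagonal. The rows of such a matrix, together with $x=(s,0,\ldots,0)$, generate $C^m$ as a left module. So $k^2+x^*x$ is invertible.
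\end{proof}

Set $m_0=(d+1)L+1$ and $n=(d+1)m_0$. The following lemma splits off a projection and lowers the size of what remains.

\begin{lma}\label{lma:reduce}
Let $m>n$. For a dense set of $k\in M_m(C)_\sa$, there is a projection $z\in\her(k_+)$ such that $[y]\leq(m-1)[s]$ for every positive $y\in\her(k_+)$ with $yz=0$.
\end{lma}
\begin{proof}
It suffices to find a projection $p\in M_m(C)$, an element $\xi=\xi p\in M_m(C)$, and $x\in M_{m-1,m}(C)$ with
\begin{equation}\label{eq:form}
\xi^*k\xi=p\qquad\mbox{and}\qquad k-k\xi\xi^*k\leq x^*x.
\end{equation}
Indeed, then $\xi^*k_+\xi\geq p$, so $k_+\xi$ has a range projection $z\in\her(k_+)$. For $y$ as in the statement we have $yk\xi=0$, and therefore $yk_+y\leq yx^*xy$. Hence $[y]=[yk_+y]\leq(m-1)[s]$. Solvability of \eqref{eq:form} is unchanged when $k$ is replaced by $g^*kg$ with $g$ invertible.

\emph{Step 1: separating the blocks.} Let $P_0,\ldots,P_d$ be orthogonal diagonal projections in $M_m(C)$, each a sum of $m_0$ copies of $s$, and set $Q=1-\sum_jP_j$. Write $k_j=P_jkP_j$, with functional calculus taken in the corner of $P_j$. By a small perturbation and a congruence, we arrange that there are $\eta_j>0$ such that $f_j=(3\eta_j-|k_j|)_+$ satisfies
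\begin{equation}\label{eq:blocks}
[f_j]\leq L[s],\qquad\mbox{and}\qquad(|k_j|-\eta_j)_+kP_i=0\ \mbox{ for } i>j.
\end{equation}
This is done for $j=0,\ldots,d$ in turn. First perturb the block $k_j$ using Lemma~\ref{lma:kernel}. Then choose a real continuous function $\gamma$ with $\gamma(\lambda)=1/\lambda$ for $|\lambda|\geq\eta_j$, and replace $k$ by $g^*kg$, where $g=1-\gamma(k_j)k\sum_{i>j}P_i$. Neither operation disturbs \eqref{eq:blocks} for smaller indices. Each perturbation can be made as small as we like after undoing the earlier congruences.

By \eqref{eq:blocks}, we have $P_jkP_i\in f_jM_m(C)$ for $i>j$. Set $\eta=\frac12\min_j\eta_j$. In what follows, $M$ denotes a sufficiently large constant. Applying $XY+Y^*X^*\leq MXX^*+M^{-1}Y^*Y$ to the off-diagonal blocks gives
\begin{equation}\label{eq:offdiag}
k\leq\sum_jk_j+\eta+M\Big(Q+\sum_jf_j\Big).
\end{equation}

\emph{Step 2: one tower for each block.} The positive elements $h_j=\pi_j(t\otimes s)\in C_\I$ commute with $C$ and add up to $s$. We let them act diagonally on matrices. Put $c=1/(2d+2)$, and set
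\[w_j=h_j(k_j-\eta_j)_+,\qquad y_j=(c-h_j)_+P_j.\]
The function $\tau(\lambda-\eta_j)_++(c-\tau)_++(3\eta_j-|\lambda|)_+$ is strictly positive for $\tau\in[0,1]$ and $\lambda\geq-2\eta_j$. Since $h_j$ and $k_j$ commute, we get $k_j+2\eta_jP_j\leq M(w_j+y_j+f_j)$. By Lemma~\ref{lma:orbit}, there is a projection $p_j\in\her(w_j)$ such that, with a larger $M$,
\[k_j+\eta_jP_j\leq M(p_j+y_j+f_j).\]
We have $p_jkp_j\geq\eta_jp_j$, and $p_jkp_i=0$ for $i\neq j$ by \eqref{eq:blocks}. Set $p=\sum_jp_j$ and $W=Q+\sum_j(y_j+f_j)$. Together with \eqref{eq:offdiag}, we obtain
\begin{equation}\label{eq:pW}
pkp\geq2\eta p\qquad\mbox{and}\qquad k+\eta\leq M(p+W).
\end{equation}

\emph{Step 3: counting.} The column $((h_j-c)_+)_{j=0}^d$ over $C_\I$ has positive entries with invertible sum. The straight line from it to $(s,0,\ldots,0)$ consists of such columns, which are unimodular. Its range projection is therefore unitarily equivalent to $s\oplus0$. The column is annihilated by $\bigoplus_j(c-h_j)_+$, so this direct sum has class at most $d[s]$. Thus $[\sum_jy_j]\leq dm_0[s]$, and
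\[[W]\leq\big(m-(d+1)m_0+dm_0+(d+1)L\big)[s]=(m-1)[s].\]
By \eqref{eq:pW}, there is $x\in M_{m-1,m}(C_\I)$ with $k+\eta/2\leq Mp+x^*x$. Passing to representing sequences, we get a projection $p$ and a matrix $x$ over $C$ with $pkp\geq\eta p$ and $k\leq Mp+x^*x$. Set $\xi=(pkp)^{-1/2}$, computed in the corner of $p$. Then $k-k\xi\xi^*k$ is the Schur complement of $pkp$, so
\[k-k\xi\xi^*k\leq(1-p)k(1-p)\leq(1-p)x^*x(1-p).\]
This proves \eqref{eq:form}, with $x(1-p)$ in place of $x$.
\end{proof}

\begin{prop}\label{prop:tile}
Let $e$ be a positive element in the ideal generated by $s$, and let $\ep>0$. There are a projection $z\in\her(e)$, a constant $M$, and a column $\beta\in(sB)^n$ with
\[e\leq Mz+\beta^*\beta+\ep.\]
\end{prop}
\begin{proof}
After cutting down $e$, we may assume that $[e]\leq m[s]$ for some $m$. We use induction on $m$. If $m\leq n$, then $(e-\ep)_+$ has the form $\beta^*\beta$.

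Let $m>n$. Write $(e^{1/2}-\eta)_+=x^*x$ with $\eta>0$ small and $x\in(sB)^m$. Choose $k\leq xx^*$ close to $xx^*$ as in Lemma~\ref{lma:reduce}. Then $e'=x^*k_+x$ lies in $\her(e)$, and we can arrange that $\|e-e'\|<\ep/2$. Set $v=k_+^{1/2}x$. Then $v^*v=e'$ and $k_+^2\leq vv^*\leq\|x\|^2k_+$. So the polar decomposition of $v$ gives an isomorphism $\her(k_+)\cong\her(e')$ that preserves Cuntz classes.

Consequently, there is a projection $z_1\in\her(e')$ such that $e_1=(1-z_1)e'(1-z_1)$ satisfies $[e_1]\leq(m-1)[s]$. We have $e'\leq2\|e'\|z_1+2e_1$. Apply the inductive hypothesis to $2e_1$ and $\ep/2$, and add the resulting projection to $z_1$.
\end{proof}

\begin{thm}\label{thm:rr0}
Let $A$ have real rank zero, let $G$ be finite, and let $\alpha$ have finite Rokhlin dimension. Assume that the towers commute or that $B$ has stable rank one. Then $B$ has real rank zero if and only if its exponential maps vanish.
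\end{thm}
\begin{proof}
Only sufficiency needs proof. Let $a,h\in B$ be positive contractions with $ha=a$, and let $\ep>0$. We look for a projection $p\in\her(h)$ with $\|a(1-p)a\|<\ep$. This will show that every hereditary subalgebra has an approximate unit of projections, which implies real rank zero \cite{BP}.

Suppose that there is no such $p$. A solution modulo the closed union of a chain of ideals yields a solution modulo one of them. So we may assume, as before, that there is a solution modulo every nonzero ideal.

The element $h$ is not a projection. Hence $H=\her(h-h^2)$ is nonzero, and $aH=0$. By Lemmas~\ref{lma:small} and~\ref{lma:orbit}, there is a nonzero projection $s\in H$ such that either $sBs$ is commutative, or there is a row $c=(c_1,\ldots,c_n)$ over $H$ with $c_i^*c_j=\delta_{ij}s$. Let $J$ be the ideal generated by $s$. In the first case, $J$ has real rank zero by Lemma~\ref{lma:abelian}. The conclusion of Proposition~\ref{prop:tile} then holds with $\beta=0$, and we take $c=0$ and $\beta=0$ below.

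Lift a solution modulo $J$ to a positive contraction $q_0\in\her(h)$. Set
\[q=q_0+(1-q_0)^{1/2}u(1-q_0)^{1/2},\]
with $u$ far along an approximate unit of $J\cap\her(h)$, so that $\|a(1-q)a\|<\ep$. Replacing $q$ by $(1-cc^*)q(1-cc^*)$ does not change $aqa$. We thus have a positive contraction $q\in\her(h)$ with
\[q-q^2\in J,\qquad qc=0,\qquad\|a(1-q)a\|<\ep.\]
Fix a small $\eta\in(0,1)$.

\emph{Claim: there are a projection $P\in M_l(B)$ and a contractive column $w=Pw$, with entries in $B^+q^{1/2}$, such that $P-ww^*\in M_l(J)$ and $\|w^*w-q\|<\eta$.}

The class of $q+J$ lifts to $K_0(B)$. Hence some $\widetilde q=q\oplus1_k\oplus0$ is congruent modulo $J$ to a projection $P_0$ over $B^+$. The matrix $(1-P_0)\widetilde q^{1/2}$ has entries in $J$. Choose a contractive rectangular matrix $y$ over $sB$ such that $y^*y$ acts approximately as a left unit on it, and set
\[W=\begin{pmatrix}P_0\\ y(1-P_0)\end{pmatrix}\widetilde q^{1/2},\qquad P_1=P_0\oplus(s\otimes1).\]
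Then $W=P_1W$ is a contraction, and $W^*W$ is as close to $\widetilde q$ as we wish. Modulo $J$, we have $W^*W\equiv\widetilde q$ and $WW^*\equiv P_1$. Write $W=(w_0,v_0,0)$ according to the blocks of $\widetilde q$. The relations $v_0^*v_0=1_k$ and $v_0^*w_0=0$ hold approximately, and hold exactly modulo $J$. So $P=P_1-v_0(v_0^*v_0)^{-1}v_0^*$ and $w=Pw_0$ prove the claim.

Set $x=P-ww^*$ and $e=\eta^{-1}(x-1+\eta)_+\in M_l(J)$. Proposition~\ref{prop:tile}, applied in $M_l(B)$, gives a projection $z\in\her(e)$ and $\beta\in M_{n,l}(sB)$ with $e\leq Mz+\beta^*\beta+\frac12$. Then $z\leq P$ and $zww^*z=z(1-x)z\leq\eta z$. Put $P'=P-z$, so that
\[\|w^*P'w-q\|<2\eta.\]
Since $1-x\geq\eta(1-e)$, we also have
\[P'ww^*P'=P'(1-x)P'\geq\eta P'\big(\tfrac12-\beta^*\beta\big)P'.\]

For $\gamma>0$, consider the row $v=(w^*+\gamma c\beta)P'$, whose entries lie in $\overline{hB}$. As $wc=0$, we get $v^*v=P'(ww^*+\gamma^2\beta^*\beta)P'$, which is invertible in the corner of $P'$ by the last inequality. Thus $v$ has a range projection $p\in\her(h)$. Using $ac=0$, we find
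\[apa\geq(1+\gamma^2\|\beta\|^2)^{-1}avv^*a=(1+\gamma^2\|\beta\|^2)^{-1}aw^*P'wa.\]
If $\eta$ and then $\gamma$ are small enough, this gives $\|a(1-p)a\|<\ep$, a contradiction.
\end{proof}

\section{Examples}

Both examples use a model action. It is a variant of the Rokhlin actions in \cite{GarCpt}, with the Jiang--Su algebra $\JS$ in place of matrix algebras.

Let $\Gamma$ be $\T$ or $SU(2)$. There is a continuous surjection $[0,1]\to\Gamma$ carrying Lebesgue measure to Haar measure. For $SU(2)=S^3$, compose a measure preserving curve filling $[0,1]^3$ with $(r,x,y)\mapsto(\sqrt r e^{2\pi ix},\sqrt{1-r}e^{2\pi iy})$. By Theorem~2.1 in \cite{Ror}, there is a unital embedding $C([0,1])\to\JS$ inducing Lebesgue measure. Let $\rho\colon C(\Gamma)\to\JS$ be the composite embedding. Define
\[\mu\colon C(\Gamma)\to C(\Gamma,\JS),\quad\mu(f)(x)=\rho\big(y\mapsto f(xy)\big),\qquad D=\varinjlim\big(C(\Gamma)\otimes\JS^{\otimes m},\mu\otimes\id\big).\]
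A connecting map sends nonzero elements to nowhere vanishing functions, and pulls every tracial state back to the one given by Haar measure. So $D$ is simple and has a unique trace. Since $\rho$ is homotopic to evaluation at $1$, the inclusion $C(\Gamma)\to D$ is an isomorphism on $K$-theory.

Left translation induces an action $\delta$ of $\Gamma$ on $D$, and the centers of the stages give a unital equivariant homomorphism $C(\Gamma)\to F_\delta(D)$. For the subgroups $G=\Z_2\subseteq\T$ and $G=\T\subseteq SU(2)$, we have $\Gamma\cong G*G$ as $G$-spaces. Hence the tensor product of $\delta|_G$ with any action on a unital separable algebra has Rokhlin dimension at most one, with commuting towers.

Let $A_\theta=C^*(U,V)$ be an irrational rotation algebra. By \cite{BKR}, it is approximately divisible, and every simple, unital, nuclear, approximately divisible \ca\ with a unique trace has real rank zero and stable rank one. This applies to $A_\theta\otimes D$ and to $A_\theta\otimes D\otimes A_\theta$.

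\begin{eg}\label{eg:Z2}
Let $\Gamma=\T$ and $G=\Z_2$. Represent $A_\theta$ on $\ell^2(\Z)$ with $U$ diagonal and $V$ the bilateral shift. The projection $P$ onto $\ell^2(\Z_{\geq0})$ commutes with $A_\theta$ modulo $\K$. Set
\[E=A_\theta\otimes\K+1\otimes A_\theta,\]
which is a split extension of $A_\theta$ by $A_\theta\otimes\K$. Let $\beta\in\Aut(A_\theta)$ be given by $\beta(U)=U^*$ and $\beta(V)=V^*$, and set
\[\sigma=\Ad\big(U\otimes P+1\otimes(1-P)\big)\circ(\beta\otimes\id).\]
This is an automorphism of $E$ of order two. It is the identity on the quotient, and acts by $-1$ on $K_1(A_\theta\otimes\K)=\Z[U]\oplus\Z[V]$. For the rank one projection $e=P-VPV^*$, we have
\[\sigma(1\otimes V)(1\otimes V)^*=U\otimes e+1\otimes(1-e).\]
Thus $\sigma_*[1\otimes V]=[1\otimes V]+[U]$ in $K_1(E)$.

Set $F=D\otimes A_\theta$, $A=E\otimes F$ and $\alpha=\sigma\otimes\delta_{-1}\otimes\id$. Then $A$ is a split extension of algebras with real rank zero and stable rank one, so it has both properties \cite{LR}. The group $K_*(F)$ is free, and $\alpha$ acts on $K_*(A)=K_*(E)\otimes K_*(F)$ as $\sigma_*\otimes\id$.

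Let $B=A^\alpha$ and $J=(A_\theta\otimes\K\otimes F)^\alpha$. Let $y$ be either $[1]\in K_0(F)$ or $[1\otimes V]\in K_1(F)$. The class $[V]\otimes y$ comes from the subalgebra $A_\theta\otimes1\otimes A_\theta$ of $B/J$. If it lifted to $K_*(B)$, then $K_*(A)$ would contain an invariant class $[1\otimes V]\otimes y+x$ with $x\in K_*(A_\theta\otimes\K)\otimes K_*(F)$. The component $x_1$ of $x$ in $K_1(A_\theta\otimes\K)\otimes K_*(F)$ would satisfy $2x_1=[U]\otimes y$, which is impossible.

The two choices of $y$ show that both boundary maps for $J\subseteq B$ are nonzero. Hence $B$ has neither stable rank one nor real rank zero.
\end{eg}

\begin{eg}\label{eg:T}
Let $\Gamma=SU(2)$ and $G=\T$. Let $\gamma$ be the action on $A_\theta$ given by $\gamma_\zeta(U)=U$ and $\gamma_\zeta(V)=\zeta V$. Set $A=A_\theta\otimes D$ and $\alpha=\gamma\otimes\delta|_\T$. Then $A$ is simple and unital, with real rank zero and stable rank one.

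Every projection in $A^\alpha$ is unitarily equivalent to one from a finite stage. This is a projection valued map $p\colon SU(2)\to A_\theta\otimes\JS^{\otimes m}$ with $p(\zeta x)=(\gamma_\zeta\otimes\id)(p(x))$. Since $SU(2)$ is simply connected, the loop $\zeta\mapsto(\gamma_\zeta\otimes\id)(p(1))$ is null-homotopic. Regard $[p(1)]$ as an element of $K_0(A_\theta)=\Z[1]\oplus\Z[p_\theta]$, where $p_\theta$ is the Rieffel projection. It then has the same image under the orbit map $\widehat\gamma\colon A_\theta\to C(\T,A_\theta)$ as under the inclusion $\iota$ of the constant functions.

Consider the cyclic $2$-cocycle on the smooth subalgebra of $C(\T,A_\theta)$ given by the canonical trace and the derivations $\partial_\zeta$ and $\partial_U$. Its pullback along $\iota$ is zero. Its pullback along $\widehat\gamma$ is Connes' fundamental cocycle, which vanishes on $[1]$ but not on $[p_\theta]$; see \cite{Con}. Therefore $[p(1)]\in\Z[1]$. Faithfulness of the trace gives $p(1)\in\{0,1\}$, and so $p\in\{0,1\}$.

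Thus $A^\alpha$ has no nontrivial projections. It contains $U\otimes1$, so it is infinite dimensional and does not have real rank zero. It is simple by Proposition~\ref{prop:ideals}, so its exponential maps vanish. By Theorems~\ref{thm:sr} and~\ref{thm:rr1}, its stable rank and its real rank are both equal to one.
\end{eg}

\end{document}
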